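# A Simple Proof of the Input/Output Bounds for Sparse Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multiplication of sparse matrices over a semiring in the I/O model, with memory size $M$ and block size $B$. Pagh and Stöckel (2014) showed that a product with $N$ nonzero input entries and $Z$ nonzero output entries can be computed in $\tilde O\big(\frac NB\min(\sqrt{Z/M},\,N/M)\big)$ I/Os, even when terms cancel, and that this is tight up to polylogarithmic factors. Their algorithm combines distinct-elements sketches, a coloring that balances the output, and compressed matrix multiplication.

We give a proof that uses none of these. The algorithm searches for the nonzero output entries, gives up if they do not fit in memory, and then halves both input matrices and recurses. Sorting is the only algorithm we take as given. We also include a short proof of the matching lower bound.

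## 1 Introduction

Hong and Kung [10] determined the I/O complexity of multiplying dense matrices over a semiring, and Pagh and Stöckel [15] extended their result to sparse matrices. The difficulty in the sparse case is that the positions of the nonzero outputs are unknown. They may be very unevenly distributed, and because of cancellation they are not determined by the positions of the nonzero inputs.

Most of the work in [15] goes into dividing the output evenly among subproblems. Our observation is that it suffices to divide the *input* evenly. After $d$ halvings of both matrices there are at most $4^d$ subproblems, each with input size at most $N/2^d$. However the output is distributed, only $O(Z/M)$ of them have too much output to fit in memory, and only these need to be divided again. Level $d$ therefore costs about

$$\min\Big(4^d,\frac ZM\Big)\cdot\frac{N}{2^dB}\;\le\;\frac NB\sqrt{\frac ZM}\quad\text{I/Os.}$$

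### 1.1 Preliminaries

Let $A$ and $C$ be $U\times U$ matrices over a semiring $R$, whose multiplication need not be commutative. We write $\mathrm{nnz}(A)$ for the number of nonzero entries of $A$. By padding, we assume that $U\ge2$ is a power of two. Logarithms are base 2, and $\tilde O$ hides factors polylogarithmic in $N$ and $U$.

To *delete* a row or column means to set it to zero. Deleting rows of $A$ and columns of $C$ deletes the same rows and columns of $AC$ and leaves its other entries unchanged.

**External memory model.** In the model of [2], an I/O moves a block of $B$ words between the disk and an internal memory of $M$ words. Internal computation is free. As usual, the memory holds at least a sufficiently large constant number of blocks. A word holds a semiring element with its coordinates. In the *semiring I/O model*, elements can only be copied, added and multiplied. The upper bound in [15] also uses equality tests, and we need only comparison with zero.

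Fix $m=\lfloor\gamma M\rfloor$, where the constant $\gamma>0$ is small enough that the $O(m)$ words stored by our algorithms fill at most half the memory. Using the other half, binary mergesort sorts $n\ge m$ words in $O(S(n))$ I/Os, where

$$S(n)=\frac nB\log\frac{2n}{m}.$$

**The problem.** The matrices are given on disk as lists of their nonzero entries. We must *emit* every nonzero entry of $AC$, with its coordinates, exactly once and in any order. Emitted entries need not be written to disk.

### 1.2 Related work

The proof of Pagh and Stöckel [15] has three stages. First, linear $F_0$ sketches estimate the number of nonzeros in each output row and column to within a factor $1\pm1/\log U$. Second, the estimates are used to color the rows, and then the columns separately for each row color, while controlling the accumulated error. Third, each pair of colors is handled by compressed matrix multiplication [14], which uses hashing, polynomial products and majority decoding.

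We know of no other proof of their upper bound for general semirings with cancellation. The later output sensitive algorithms in [1, 4, 9, 12] work over rings, fields or particular semirings, and they rely on hashing or compressed sensing. Among these, Bennett et al. [4] also avoid size estimation, by guessing and verifying sparse columns. Dusefante and Jacob [6] give a simple cache-oblivious algorithm over fields, with the different bound $\tilde O((N+ZU)/B)$. Hu and Yi [11] treat the massively parallel model, and Dinh et al. [5] prove instance-specific lower bounds.

Our ingredients have the following sources.

- Williams and Yu [16] locate nonzero outputs by recursing on the quadrants that a randomized test finds to be nonzero; see also [13]. Our test is a semiring form of Freivalds' test [7].
- Removing a splitting row by a vector-matrix product is taken from [15].
- Gleinig, Besta and Hoefler [8] attain the output insensitive bound cache-obliviously, and we claim no novelty for that bound.
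- Amossen, Campagna and Pagh [3] estimate output size by sampling rows and columns.

What is new here is the combination of an input-balanced recursion with a quadrant search that stops when memory is full. This replaces all three stages of the original proof.

### 1.3 Results

We give a new proof of the following theorem [15, Theorem 1].

**Theorem 1.** *Let $A,C\in R^{U\times U}$ for a semiring $R$, and let $N=\mathrm{nnz}(A)+\mathrm{nnz}(C)\ge M$ and $Z=\mathrm{nnz}(AC)$.*

*(a) There is an algorithm that emits the nonzero entries of $AC$ with probability at least $1-1/U$, and whose number of I/Os is*

$$O\Big(S(N)\log^2U\cdot\big(1+\sqrt{Z/M}\big)\Big)=\tilde O\Big(\frac NB+\frac{N\sqrt Z}{B\sqrt M}\Big).$$

*(b) There is a deterministic algorithm that emits the nonzero entries of $AC$ using $O(N^2/(MB))$ I/Os.*

*(c) Using $\tilde O(N/B)$ I/Os we can distinguish, with probability at least $1-1/U$, between the cases*

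$$\frac{N\sqrt Z}{B\sqrt M}>\frac{2N^2}{MB}\qquad\text{and}\qquad\frac{2N\sqrt Z}{B\sqrt M}<\frac{N^2}{MB}.$$

The statement makes two conventions of [15] explicit. The condition $N\ge M$ is the setting of that paper. The term $N/B$ pays for reading the input. It is absorbed when $Z\ge M$, and the inner product of two long vectors shows that it cannot be dropped in general.

The algorithms are not given $Z$ and assume nothing about cancellation. The I/O bounds hold for every outcome of the random choices, and algorithm (a) can err only by omitting entries.

For completeness we also prove the lower bound [15, Theorem 2].

**Theorem 2.** *For all positive integers $N$ and $Z<N^2$, some pair $A,C$ with $\mathrm{nnz}(A),\mathrm{nnz}(C)\le N$ and $\mathrm{nnz}(AC)\le Z$ takes*

$$\Omega\Big(\min\Big(\frac{N^2}{MB},\frac{N\sqrt Z}{B\sqrt M}\Big)\Big)$$

*I/Os to multiply in the semiring I/O model.*

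**Paper structure.** Section 2 handles products whose output fits in memory. Section 3 gives the recursion and proves Theorem 1. Section 4 proves Theorem 2.

## 2 Matrix products with small output

The following procedure can be run on any product, with no promise about the output size.

**Lemma 1.** *Let $n=\mathrm{nnz}(A)+\mathrm{nnz}(C)\ge m$. There is a procedure $\mathrm{Search}(A,C)$ that uses $O(S(n)\log^2U)$ I/Os and does one of two things:*

1. *It gives up and emits nothing. This happens only if $\mathrm{nnz}(AC)>m$.*
2. *It finishes and emits a set of nonzero entries of $AC$, each once.*

*For each nonzero entry of $AC$, the probability that the procedure finishes without emitting that entry is at most $U^{-5}\log U$.*

The procedure keeps a list of nonzero squares of $AC$ in memory and refines them until they are single entries. It recognizes nonzero squares by a test that needs no subtraction.

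**Fact 1.** *Let $P$ be a nonzero matrix over a semiring. Delete each row and each column independently with probability $1/2$. Then the remaining entries have nonzero sum with probability at least $1/4$.*

*Proof.* Choose $P_{ij}\ne0$ and fix all coins except those of row $i$ and column $j$. The four outcomes of these two coins give sums of the form

$$x,\qquad x+y,\qquad x+z,\qquad x+y+z+P_{ij}.$$

If the first three are zero, then $x=y=z=0$, and the fourth is $P_{ij}\neq0$. ∎

*Proof (Lemma 1).* The sum of the entries of $AC$ in a square $I\times J$ is

$$\sum_{i\in I,\,j\in J}[AC]_{ij}=\sum_k\Big(\sum_{i\in I}A_{ik}\Big)\Big(\sum_{j\in J}C_{kj}\Big).\tag{1}$$

We can evaluate (1) for $4m$ squares at once, each given by two intervals, in $O(S(n))$ I/Os. Sort the entries of $A$ and $C$ together by $k$ and scan them. For each square keep three accumulators in memory: the two factors for the current $k$, and the running total.

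A *trial* does this on a copy of the input in which each row of $A$ and each column of $C$ is deleted independently with probability $1/2$. To make the copy, sort $A$ by row and $C$ by column, and toss a coin for each nonempty row or column during a scan. Thus a trial also costs $O(S(n))$ I/Os.

Search starts with a list containing the single square $[U]\times[U]$ and performs $\log U$ rounds:

> Replace each listed square by its four quadrants. Run $15\log U$ independent trials, and keep the quadrants whose sum is nonzero in at least one trial. If more than $m$ quadrants are kept, give up.

After the last round the squares are single entries. Search evaluates (1) for them on the original input and emits the results. In total this takes $O(S(n)\log^2U)$ I/Os.

The squares kept in a round are disjoint, and each contains a nonzero entry of $AC$. This proves items 1 and 2. By Fact 1, a round discards the quadrant containing a given nonzero entry with probability at most $(3/4)^{15\log U}\le U^{-5}$. A union bound over the rounds completes the proof. ∎

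## 3 Cache-aware upper bound

Algorithms (a) and (b) are the same recursion, with and without a call to Search.

### 3.1 Output insensitive algorithm

On an input with $n$ nonzero entries, $\mathrm{Multiply}(A,C)$ works as follows.

1. If $A$ or $C$ is zero, return. If $n\le m$, load the input, compute and emit the nonzero outputs one at a time, and return.
2. Sort the entries of $A$ by row, and let $i$ be the row of the median entry. Emit the nonzeros in row $i$ of $AC$, and delete row $i$ of $A$. Then do the same for the column $j$ of the median entry of $C$, sorted by column.
3. Let $A_1,A_2$ consist of the rows of $A$ before and after $i$. Let $C_1,C_2$ consist of the columns of $C$ before and after $j$. Recurse on the four pairs $(A_s,C_t)$.

Every nonzero output of a call that reaches step 2 is either emitted there once or passed to exactly one child. So the algorithm is correct, and calls at the same depth are responsible for disjoint parts of the output. By the choice of medians, each $A_s$ has at most half the entries of the call's matrix $A$, and likewise for $C_t$. Hence a call at depth $d$ has $n\le N/2^d$.

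Steps 2 and 3 take $O(S(n))$ I/Os, excluding the recursive calls. Indeed, each entry of $C$ is multiplied by at most one entry of row $i$. We form these at most $n$ products by sorting on the inner index, and add them up by sorting on the column. Column $j$ is symmetric. The recursion stack is kept on disk.

*Proof (Theorem 1, part (b)).* Say that a call *splits* if it reaches step 2. Charge step 1 of each call other than the root to its parent. A splitting call at depth $d$ has $m<n\le N/2^d$ and is charged $O(S(N/2^d))$ I/Os. There are at most $4^d$ such calls.

Let $D$ be the largest integer with $N/2^D>m$. Up to a constant factor, the total cost is at most

$$\sum_{d=0}^D4^d\,S(N/2^d)\le\frac NB\sum_{d=0}^D2^d(D-d+2)\le\frac{6N\,2^D}{B}=O\Big(\frac{N^2}{MB}\Big).\tag{2}$$

∎

### 3.2 Monte Carlo algorithm

Algorithm (a) is Multiply with one line inserted between steps 1 and 2:

> Run $\mathrm{Search}(A,C)$. If it finishes, return.

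*Proof (Theorem 1, part (a)).* The search at the root costs $O(S(N)\log^2U)$ I/Os. Charge every other search to the parent of the call that runs it. Since $S(N/2^d)\le2^{-d}S(N)$, a splitting call at depth $d$ is now charged $O(2^{-d}S(N)\log^2U)$ I/Os.

A call splits only if its search gave up, in which case it has more than $m$ nonzero outputs. Calls at the same depth have disjoint outputs, so at most $\min(4^d,Z/m)$ calls split at depth $d$. The I/O bound follows from

$$\sum_{d\ge0}2^{-d}\min\Big(4^d,\frac Zm\Big)\le4\sqrt{\frac Zm}.$$

Here the terms with $2^d\le\sqrt{Z/m}$ form a geometric series with sum at most $2\sqrt{Z/m}$, and so do the remaining terms.

The algorithm errs only if some search finishes and omits a nonzero entry. There are at most $U^2$ such entries. Each takes part in at most one search per depth, hence in at most $3\log U$ searches, since $N\le2U^2$. By Lemma 1 the error probability is at most

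$$U^2\cdot3\log U\cdot U^{-5}\log U\le1/U.$$

∎

### 3.3 Choosing between the bounds

The calculation (2) also applies to algorithm (a), with an extra factor $\log^2U$. So algorithm (a) attains the smaller of the two bounds by itself, up to polylogarithmic factors. If we nevertheless want to know which bound is smaller, we can run algorithm (b) on a sample.

*Proof (Theorem 1, part (c)).* Let $T=N^2/M$. The two cases are $Z>4T$ and $Z<T/4$. In both, $(Z-T)^2\ge2ZT$.

If $N\le8M$, algorithm (b) counts $Z$ exactly in $O(N/B)$ I/Os. Otherwise, keep each row of $A$ and each column of $C$ independently with probability $p=8M/N$. Let $X$ be the number of nonzeros in the product of the sampled matrices.

If the sample has more than $64M$ entries, answer arbitrarily. By Markov's inequality this has probability at most $1/8$. Otherwise compute $X$ with algorithm (b) in $O(M/B)$ I/Os, and answer "$Z>4T$" exactly when $X>p^2T$.

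The variable $X$ is a sum of $Z$ indicators, each with mean $p^2$. Two distinct indicators are independent unless their entries share a row or column, in which case both equal 1 with probability $p^3$. A row of $AC$ has at most $\mathrm{nnz}(C)$ nonzeros, and a column has at most $\mathrm{nnz}(A)$. Therefore

$$\mathrm{Var}\,X\le p^2Z+p^3ZN\le2p^3ZN.$$

If $Z=0$, the comparison with $p^2T$ is always correct. Otherwise, by Chebyshev's inequality, it is wrong with probability at most

$$\frac{\mathrm{Var}\,X}{p^4(Z-T)^2}\le\frac{N}{pT}=\frac18.$$

One experiment thus costs $O(S(N))$ I/Os and errs with probability at most $1/4$. By a Chernoff bound, the majority of $O(\log U)$ independent experiments errs with probability at most $1/U$. ∎

## 4 Lower bound

We use the hard instance of [15] and the standard division into phases. The count of heavy and light rows goes back to Hong and Kung [10]. With a suitable threshold it gives both terms of the bound at once.

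*Proof (Theorem 2).* Let $s=\lfloor\sqrt Z\rfloor$ and $w=\lfloor N/s\rfloor$, so that $s\ge\sqrt Z/2$ and $N/2\le sw\le N$. Let $A=(a_{ik})$ be $s\times w$ and $C=(c_{kj})$ be $w\times s$. Their entries are distinct variables in the semiring of polynomials with nonnegative integer coefficients. Fix any correct execution, and let $Q$ be its number of I/Os.

A *partial sum* of $(i,j)$ is a polynomial $\sum_{k\in K}a_{ik}c_{kj}$ with $K\ne\emptyset$. Regard adding 0 and multiplying by 1 as copying. Since nothing cancels, a variable can be obtained only by copying. A partial sum of $(i,j)$ can be obtained only by copying, by adding two partial sums of $(i,j)$, or by multiplying some $a_{ik}$ and $c_{kj}$. Indeed, in a nontrivial factorization both factors are linear forms, and each is a single variable because no two terms of a partial sum share a variable.

Tracing back from the outputs, we can therefore choose for each of the $s^2w$ triples $(i,k,j)$ one multiplication of $a_{ik}$ and $c_{kj}$ that is joined to the emission of $[AC]_{ij}$ by a chain of partial sums of $(i,j)$.

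Divide the execution into phases of $\lfloor M/B\rfloor$ I/Os, the last possibly shorter, and fix a phase. A value is *visible* if it is in memory at the start or end of the phase, or is transferred during it. At most $3M$ values are visible, including every variable used in the phase. Let $\tau=\min(w,\sqrt M)$. Call a row of $A$ *heavy* if at least $\tau$ of its variables are visible, and *light* otherwise. We count the chosen multiplications in the phase.

- There are at most $3M/\tau$ heavy rows. Each takes part in at most $3M$ of the multiplications, one per visible variable of $C$.
- Suppose the multiplication for $(i,k,j)$ lies in the phase and row $i$ is light. Some $a_{ik'}$ is not visible, so the multiplication for $(i,k',j)$ lies in another phase. Their chains end at the same emission, so one of them enters or leaves the phase. Hence a partial sum of $(i,j)$ is visible. There are at most $3M$ such pairs $(i,j)$, and each accounts for fewer than $\tau$ multiplications.

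A phase thus contains at most $9M^2/\tau+3M\tau\le12M^2/\tau$ chosen multiplications, so there are at least $s^2w\tau/(12M^2)$ phases.

Every variable must be read, so $Q\ge2sw/B\ge N/B$. If $N\le M$, this is at least $N^2/(MB)$ and we are done. Otherwise $Q\ge M/B$, so the number of phases is $O(QB/M)$, and

$$Q=\Omega\Big(\frac{s^2w\tau}{MB}\Big)=\Omega\Big(\min\Big(\frac{N^2}{MB},\frac{N\sqrt Z}{B\sqrt M}\Big)\Big).$$

∎
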